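# A universal Hesselink formula for null cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov and Wang extended Hesselink's $q$-character formula from the adjoint representation to three further families, and asked for a universal formula. We define a $q$-partition function for every representation of a connected reductive group. We prove that its alternating sum is always the Euler character of the Du Bois complex of the null cone. It is therefore the character of the null cone whenever the latter has Du Bois singularities, and for cofree representations this condition is also necessary. This includes all cases of the Krylov–Wang theorem, all cyclic quivers, and infinite families that are not cofree. We also classify the cyclic quivers satisfying the original Krylov–Wang formula, and give an exact numerical criterion for all cyclically graded semisimple Lie algebras.

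## 1. Introduction

### 1.1 Notation

Let $G$ be a connected complex reductive group, with maximal torus $T$, Weyl group $W$, simple roots $\Delta$ and irreducible characters $\chi_\lambda$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. Let $C\subset X_*(T)\otimes\mathbb R$ be the closed dominant chamber; it contains the central directions.

Let $V=V_1\oplus\dots\oplus V_l$ be a sum of irreducible representations, with multiset of weights $S$. Put $q_\alpha=q_k$ if $\alpha\in S$ comes from $V_k$. The null cone is the multigraded scheme
$$N=\operatorname{Spec}\ \mathbb C[V]/(\mathbb C[V]^G_+).$$
For a set $\mathcal F$ of functions $m:S\to\mathbb Z_{\ge0}$, define
$$P_{\mathcal F}(\mu)=\sum_{\substack{m\in\mathcal F\\ \sum m(\alpha)\alpha=-\mu}}\ \prod_{\alpha\in S}q_\alpha^{m(\alpha)},\qquad
\mathcal M(\mathcal F)=\sum_{\lambda\text{ dominant}}\ \sum_{w\in W}(-1)^{\ell(w)}P_{\mathcal F}(w(\lambda+\rho)-\rho)\,\chi_\lambda .$$

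An interior point $\gamma$ of $C$ splits $S$ into $S_+,S_0,S_-$ according to the sign of $\langle\alpha,\gamma\rangle$. A *relation* is a nonzero function $m':S_0\to\mathbb Z_{\ge0}$ with $\sum m'(\alpha)\alpha=0$. Let $\mathcal F_\gamma$ consist of the $m$ that vanish on $S_+$ and satisfy $m\ge m'$ for no relation $m'$. Put $\mathcal M_\gamma=\mathcal M(\mathcal F_\gamma)$.

### 1.2 Known results

Hesselink [Hes] proved
$$\operatorname{ch}_{\mathbf q}\mathbb C[N]=\mathcal M_{\rho^\vee}\tag{KW}$$
for the adjoint representation. Wallach–Willenbring [WW] obtained analogues for several symmetric pairs, and Panyushev [Pa] for little adjoint modules.

The strongest result of this kind that I know is that of Krylov and Wang [KW, Theorem 1.4]. They prove (KW) for:

- adjoint representations;
- cyclic quivers with equal dimensions;
- cyclic quivers with two vertices;
- "extended quiver representations of trivial type" of products of $SL_2$.

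All of these are cofree, that is, $\mathbb C[V]$ is free over $\mathbb C[V]^G$. They are also *Hesselink-type*, meaning that, for $\gamma=\rho^\vee$,
$$X_V=\frac{\sum_w(-1)^{\ell(w)}t^{w\rho}\prod_{\alpha\in S_+}(1-q_\alpha t^{-w\alpha})}{\sum_w(-1)^{\ell(w)}t^{w\rho}}$$
is independent of $t$. Krylov and Wang show that the cyclic quiver with dimensions $(3,2,3,2)$ is not Hesselink-type. They ask which Hesselink-type representations satisfy (KW), and whether there is a universal formula [KW, §1.1 and Remark 1.6].

Formulas of other shapes are also known. For cyclic quivers, they cover all dimensions equal to $2$ [Hea], and a stable range of degrees [FH]. Fox's formula covers cofree representations, but takes the degrees of the invariants as input; see [KW, §1.2].

### 1.3 New results

Call $m:S\to\mathbb Z_{\ge0}$ **negative** if there is some $\gamma\in C$, depending on $m$, with $\langle\alpha,\gamma\rangle<0$ whenever $m(\alpha)>0$. Let $\mathcal M$ be $\mathcal M(\mathcal F)$ for the set $\mathcal F$ of negative functions. Our universal formula is
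$$\operatorname{ch}_{\mathbf q}\mathbb C[N]=\mathcal M.\tag{U}$$

For the adjoint representation, the negative functions are those supported on the negative roots, so (U) is Hesselink's formula. The definition also reproduces the partition functions found by hand in [KW, §5.2] for item 3 and for the second choices in items 4(a) and 4(b).

Write $\underline\Omega^0_X$ for the zeroth Du Bois complex of a scheme $X$. The scheme is *Du Bois* if $\mathcal O_X\to\underline\Omega^0_X$ is a quasi-isomorphism.

**Theorem A.** *Let $V$ be any finite-dimensional representation of $G$.*

1. *$\mathcal M=\sum_i(-1)^i\operatorname{ch}_{\mathbf q}\mathbb H^i(N,\underline\Omega^0_N)$.*
2. *If $N$ is Du Bois, then (U) holds.*
3. *If $N$ is Cohen–Macaulay, for instance if $V$ is cofree, then (U) holds if and only if $N$ is Du Bois.*

The next theorem identifies the formula of Krylov and Wang with (U) in their cases.

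**Theorem B.** *Let $\gamma$ be an interior point of $C$ such that:*

- *(H1) for every $I\subset S_+$, the weight $\rho-\sum_{\alpha\in I}\alpha$ is singular or lies in $W\rho$;*
- *(H2) every minimal relation takes values in $\{0,1\}$.*

*Then $\mathcal M_\gamma=\mathcal M$. Both hypotheses hold, with $\gamma=\rho^\vee$, in every case of [KW, Theorem 1.4].*

In particular, a cofree representation satisfying (H1) and (H2) for $\rho^\vee$ satisfies (KW) exactly when its null cone is Du Bois.

**Theorem C.** *Let $G=\prod_{k\in\mathbb Z/l}GL_{d_k}$ and $V=\bigoplus_k\operatorname{Hom}(\mathbb C^{d_k},\mathbb C^{d_{k+1}})$, with arbitrary $d_k\ge1$. Put $n=\min d_k$, and let $e^k_i$ be the standard weights.*

1. *$N$ is Du Bois and (U) holds.*
2. *Define $\gamma$ by $\langle e_i^k,\gamma\rangle=-i$; it differs from $\rho^\vee$ by a central element. Then $\operatorname{ch}_{\mathbf q}\mathbb C[N]=\mathcal M_\gamma$, and*
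$$\sum_\mu P_{\mathcal F_\gamma}(\mu)t^\mu=\frac{(1-q_1\cdots q_l)^n}{\prod_k\prod_{j\le d_k,\ j\le i\le d_{k+1}}\bigl(1-q_kt^{e^k_j-e^{k+1}_i}\bigr)}.$$
3. *Extend $d_k$ periodically to $k\in\mathbb Z$, and let $c(i,j)$ count the $k\in[i,j)$ with $d_k\not\equiv d_{k+1}\pmod 2$. Then (KW) holds if and only if $V$ is Hesselink-type, and this happens if and only if both of the following hold:*
   - *(i) $c(i,j)\le d_i+d_j-2\min_{i\le k\le j}d_k$ whenever $0<j-i<l$;*
   - *(ii) $n=1$ or $c(0,l)\le2$.*

For example, the unmodified formula (KW) holds whenever all $d_k$ have the same parity. It also holds for $l=3$ whenever the minimum is attained only once.

**Theorem D.**

1. *Let $\bigoplus_i\mathfrak g_i$ be a cyclically graded semisimple Lie algebra. Let $\operatorname{Lie}G=\mathfrak g_0$ and $V=\mathfrak g_1$, with basic invariants of degrees $\delta_1,\dots,\delta_r$. Then (U) holds if and only if*
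$$\delta_1+\dots+\delta_r\le \kappa(e):=\operatorname{tr}\bigl(1-\tfrac12\operatorname{ad}h\mid\mathfrak g_1^f\bigr)$$
*for each of the finitely many nilpotent orbits $Ge\subset V$. Here $(e,h,f)$ is an $\mathfrak{sl}_2$-triple with $h\in\mathfrak g_0$ and $f\in\mathfrak g_{-1}$; it is zero if $e=0$.*
2. *Formula (U) holds for the symmetric pairs $(\mathfrak{sp}_{2a+2b},\mathfrak{sp}_{2a}\oplus\mathfrak{sp}_{2b})$. It holds for all irreducible Hermitian symmetric pairs other than $(\mathfrak{sp}_{2r},\mathfrak{gl}_r)$, $r\ge2$, including the two exceptional ones. It fails for the split pair of every simple Lie algebra of rank at least $2$.*
3. *Formula (U) holds for $GL_n$ acting on any number of vectors and covectors, and for $Sp_{2n}$ acting on any number of vectors.*

The representations in D(3) are not cofree when the numbers of copies are large.

The proof of Theorem A replaces the single $B$-stable subspace in the Springer resolution by a union of subspaces. Such unions, their parabolic analogues, and the use of Mumford's convexity of the set of destabilizing cocharacters appear in Van den Bergh's work on modules of covariants [VdB]. Section 3 is a Hodge-theoretic variant of those ideas, proved here in full.

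## 2. Du Bois complexes

All schemes are quasi-projective over $\mathbb C$. The map $\mathcal O_X\to\underline\Omega^0_X=\underline\Omega^0_{X_{\rm red}}$ is functorial in $X$. For projective $X$ it induces the natural surjection
$$H^i(X,\mathbb C)\to H^i(X,\mathcal O_X)\to\mathbb H^i(X,\underline\Omega^0_X)=\operatorname{Gr}^0_FH^i(X,\mathbb C),$$
where $F$ is the Hodge filtration [DB]. We also use the following known facts.

**(D1)** Du Bois schemes are reduced, and the property is local in the smooth topology. A scheme whose reductions modulo almost all primes are $F$-pure is Du Bois [Sch]. In particular, reduced unions of coordinate subspaces are Du Bois.

**(D2)** If a Cartier divisor in $X$ is Du Bois, then $X$ is Du Bois near it [KS].

**(D3)** For any $X$, possibly nonreduced, the Grothendieck dual of $\mathcal O_X\to\underline\Omega^0_X$ is injective on cohomology sheaves ([KS]; [MSS, Lemma 3.2]).

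**(D4)** Let $R$ be a reduced nonnegatively graded algebra with $R_0=\mathbb C$ that is Du Bois away from the vertex $\mathfrak m$. Then $R$ is Du Bois if and only if $H^i_{\mathfrak m}(R)_{>0}=0$ for all $i$ [MSS, §4].

Call a projective scheme $Y$ **$0$-acyclic** if it is nonempty and connected and $\operatorname{Gr}^0_FH^i(Y,\mathbb C)=0$ for all $i>0$.

**Lemma 2.1.** *If $f:Y\to X$ is projective and its fibres over all closed points are $0$-acyclic, then $\underline\Omega^0_X\to Rf_*\underline\Omega^0_Y$ is an isomorphism.*

*Proof.* We use mixed Hodge modules. The functor $\operatorname{Gr}^0_F\mathrm{DR}$ is triangulated and commutes with projective direct images. It sends $\mathbb Q^H_X$ to $\underline\Omega^0_X$, naturally in $X$ [Sa1], [Sa2, Theorem 4.2 and Corollary 0.3]. So we must show that it kills the cone $K$ of $\mathbb Q^H_X\to f_*\mathbb Q^H_Y$.

By proper base change, the stalk cohomology of $K$ is the reduced cohomology of the fibres. By hypothesis, this equals its own $F^1$. Stratifying $X$ and using weight filtrations, we can write $K$ as an iterated extension of shifts of objects $j_!\mathbb V$. Here $j:Z\to X$ is the inclusion of a smooth locally closed subvariety, and $\mathbb V$ is a polarizable variation of Hodge structure whose bundle $\mathcal V$ satisfies $F^1\mathcal V=\mathcal V$.

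Factor $j=g\circ j'$, where $g:Z'\to X$ is projective, $Z'$ is smooth, and $j'$ is the inclusion of the complement of a normal crossing divisor $E$. The filtered de Rham complex of $j'_!\mathbb V$ is the logarithmic de Rham complex of a Deligne extension $\overline{\mathcal V}$ [Sa1, 3.11]. Its $\operatorname{Gr}^0_F$ has terms
$$\Omega^k_{Z'}(\log E)\otimes\operatorname{Gr}_F^{-k}\overline{\mathcal V},\qquad k\ge0,$$
and these all vanish. ∎

**Lemma 2.2.** *Let $f_1,\dots,f_r$ be homogeneous polynomials of positive degree. Assign integer weights to the variables, and let $f_i^\circ$ be the part of $f_i$ of lowest weight. If the $f_i^\circ$ form a regular sequence defining a Du Bois scheme, then so do the $f_i$. This applies in particular when the $f_i^\circ$ are pairwise coprime squarefree monomials.*

*Proof.* Rescaling the variables gives polynomials $f_i(x,s)=f_i^\circ(x)+s(\cdots)$. Their zero scheme $Z$ is a trivial family over $s\ne0$. By hypothesis and (D2), $Z$ is a Du Bois complete intersection of codimension $r$ near $(0,0)$, hence near some $(0,s)$ with $s\neq0$. So the cone defined by the $f_i$ has the required properties at its vertex, and therefore everywhere. ∎

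## 3. Proof of Theorem A

Let $B\supset T$ be the Borel subgroup whose roots are the negative roots. For a real coweight $\gamma$, let $V_{\gamma<0}$ be the sum of the weight spaces on which $\gamma$ is negative.

For $J\subset\Delta$, let $P_J\supset B$ be the corresponding parabolic subgroup, and put
$$C_J=\{\gamma\in C:\langle\beta,\gamma\rangle=0\text{ for all }\beta\in J\},\qquad
\Sigma_J=\bigcup_{\gamma\in C_J}V_{\gamma<0},\qquad\Sigma=\Sigma_\varnothing .$$
Each $\Sigma_J$ is a finite union of $P_J$-stable coordinate subspaces, which we give the reduced structure. By the Hilbert–Mumford criterion, the projective morphism
$$\pi:\widetilde N=G\times^B\Sigma\longrightarrow V$$
has image $N_{\rm red}$.

**Proposition 3.1.** *The fibre of $\pi$ over every $v\in N$ is $0$-acyclic.*

*Proof.* The fibre is $Y=\{gB:g^{-1}v\in\Sigma\}$. After translating $v$ by $G$, we may assume that $v\in V_{\gamma_0<0}$ for some $\gamma_0\in C$. This condition is open in $\gamma_0$, so we may take $\gamma_0$ in the interior of $C$.

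Put $Y_w=Y\cap(BwB/B)$. Then $Y_1$ is a point. By the long exact sequences for compactly supported cohomology, it suffices to prove
$$\operatorname{Gr}^0_FH^*_c(Y_w)=0\qquad\text{for all }w\neq1.\tag{3.1}$$

Fix $w\ne1$, and let $\Delta_w=\{\beta\in\Delta:w\beta<0\}$, a nonempty set. For $\varnothing\neq J\subset\Delta_w$, define the closed subset
$$Y_{w,J}=\{gB\in BwB/B:\ g^{-1}v\in\Sigma_J\}\subset Y_w .$$
These subsets decrease as $J$ increases.

*Step 1: $\operatorname{Gr}^0_FH_c^*(Y_{w,J})=0$.* Let $w^J$ be the shortest element of $wW_J$. The projection $BwB/B\to BwP_J/P_J$ is a trivial bundle with fibre $\mathbb A^a$, where $a=\ell(w)-\ell(w^J)$. We have $a\ge1$ because $\varnothing\ne J\subset\Delta_w$.

Since $\Sigma_J$ is $P_J$-stable, $Y_{w,J}$ is a union of fibres. So $Y_{w,J}\cong Z\times\mathbb A^a$ for some $Z$. Hence $H^i_c(Y_{w,J})=H_c^{i-2a}(Z)(-a)$, whose $\operatorname{Gr}^0_F$ is zero.

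*Step 2: the complex of sheaves*
$$0\to\mathbb Q_{Y_w}\to\bigoplus_{|J|=1}\mathbb Q_{Y_{w,J}}\to\bigoplus_{|J|=2}\mathbb Q_{Y_{w,J}}\to\cdots\tag{3.2}$$
*is exact.* Here $J$ ranges over subsets of $\Delta_w$, and the differentials are alternating sums of restrictions.

Take $y=b\dot wB\in Y_w$, and put $u=\dot w^{-1}b^{-1}v$. The set
$$E=\{\gamma\in X_*(T)\otimes\mathbb R:\ u\in V_{\gamma<0}\}$$
is convex. The convex set $D=E\cap C$ is nonempty because $y\in Y$. Moreover, $y\in Y_{w,J}$ if and only if $D\cap C_J\neq\varnothing$. So the stalk of (3.2) at $y$ is the augmented cochain complex of the nerve of the covering
$$D'=\bigcup_{\beta\in\Delta_w}\bigl(D\cap C_{\{\beta\}}\bigr).$$
This is a finite covering by relatively closed convex sets, so the nerve computes the cohomology of $D'$. It remains to show that $D'$ is nonempty and contractible.

Since $V_{\gamma_0<0}$ is $B$-stable, it contains $b^{-1}v$. Hence $\eta=w^{-1}\gamma_0$ lies in $E$. A simple root is negative on $\eta$ if it lies in $\Delta_w$, and positive otherwise. For $\gamma\in D$ and $0\le s\le1$, the point $(1-s)\gamma+s\eta$ lies in $E$. It lies in $C$ exactly when
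$$s\le\tau(\gamma):=\min_{\beta\in\Delta_w}\frac{\langle\beta,\gamma\rangle}{\langle\beta,\gamma\rangle-\langle\beta,\eta\rangle}.$$
The function $\tau$ is continuous and vanishes on $D'$, and the point with $s=\tau(\gamma)$ lies in $D'$. So $D$ deformation retracts onto $D'$. This proves Step 2.

By Step 2 there is a spectral sequence
$$E_1^{a,b}=\bigoplus_{|J|=a+1}H^b_c(Y_{w,J})\Longrightarrow H_c^{a+b}(Y_w).$$
It comes from a diagram of closed immersions of varieties, so it is a spectral sequence of mixed Hodge structures. Since $\operatorname{Gr}^0_F$ is exact, Step 1 gives (3.1). ∎

**Proof of A(1) and A(2).** The scheme $\widetilde N$ is locally a product of $\Sigma$ and a smooth variety, so it is Du Bois by (D1). Lemma 2.1 and Proposition 3.1 give
$$\underline\Omega^0_N\xrightarrow{\ \sim\ }R\pi_*\mathcal O_{\widetilde N}.\tag{3.3}$$
By functoriality, the induced isomorphisms $\mathbb H^i(N,\underline\Omega^0_N)\cong H^i(\widetilde N,\mathcal O)$ commute with $G\times(\mathbb C^\times)^l$.

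The projection $\widetilde N\to G/B$ is affine, so
$$H^i(\widetilde N,\mathcal O)=H^i\bigl(G/B,\ G\times^B\mathbb C[\Sigma]\bigr).$$
The ring $\mathbb C[\Sigma]$ has a monomial basis indexed by the negative functions $m$. The monomial attached to $m$ has weight $-\sum m(\alpha)\alpha$.

In each degree, filter the bundle by line bundles. By Bott's theorem, the line bundle of weight $w(\lambda+\rho)-\rho$, with $\lambda$ dominant, has Euler character $(-1)^{\ell(w)}\chi_\lambda$. All other line bundles contribute zero. The sum of the contributions is $\mathcal M$. This proves (1), and (2) follows at once.

**Proof of A(3).** Suppose that $N$ is Cohen–Macaulay of codimension $c$ and that (U) holds. Consider the morphism
$$\phi:\mathbb C[N]\to K:=R\Gamma(\widetilde N,\mathcal O)$$
in the bounded derived category of finitely generated graded $\mathbb C[V]$-modules. By (3.3), it is the Du Bois map of $N$.

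Put $\mathbb D=R\operatorname{Hom}_{\mathbb C[V]}(-,\mathbb C[V])$. The complex $\mathbb D\,\mathbb C[N]$ has cohomology only in degree $c$. By (D3) the same is true of $\mathbb DK$, and $H^c(\mathbb D\phi)$ is injective.

By (U), $K$ and $\mathbb C[N]$ have the same alternating Hilbert series. Taking finite graded free resolutions, we see that their duals do too. An injection of graded modules with equal Hilbert series is bijective. So $\mathbb D\phi$ is an isomorphism, and hence so is $\phi$. ∎

## 4. Proof of Theorem B

Let $V_{\le0}$ be the sum of the weight spaces in $S_0\cup S_-$, and consider
$$p:\widetilde V=G\times^BV_{\le0}\to V.$$
Let $\xi$ be the bundle on $G/B$ with fibre $(V/V_{\le0})^*$. The Kempf–Lascoux–Weyman theorem [We, Theorems 5.1.2 and 5.4.1] gives a finite, minimal, graded, $G$-equivariant complex $L_\bullet$ of free $\mathbb C[V]$-modules with
$$L_i=\bigoplus_jH^j\bigl(G/B,\textstyle\bigwedge^{i+j}\xi\bigr)\otimes\mathbb C[V](-i-j),\qquad H_{-i}(L_\bullet)=H^i(\widetilde V,\mathcal O).\tag{4.1}$$
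This requires no hypothesis on $V$. Under (H1), Bott's theorem shows that $G$ acts trivially on all the generators of $L_\bullet$. The entries of the differentials then lie in $\mathbb C[V]^G_+$.

*Step 1: $H^i(\widetilde V,\mathcal O)=0$ for $i>0$.* All weights of $\mathbb C[V_{\le0}]$ are nonnegative on $\gamma$, whereas $\langle w\rho-\rho,\gamma\rangle<0$ for $w\ne1$. By Bott's theorem, $H^i(\widetilde V,\mathcal O)^G=0$ for $i>0$.

Let $i$ be maximal with $L_{-i}\neq0$. By minimality, $H^i(\widetilde V,\mathcal O)$ surjects onto the space of generators of $L_{-i}$, which is a nonzero trivial $G$-module. Hence $i=0$. This proves Step 1, and also shows that
$$R:=H^0(\widetilde V,\mathcal O)=\operatorname{coker}(L_1\to L_0).$$

*Step 2: the preimage of $N$.* Put $A=R^G=\mathbb C[V_{\le0}]^B$. A $T$-invariant monomial on $V_{\le0}$ involves only $S_0$. It is $B$-invariant, because the unipotent radical of $B$ acts trivially on $V_{\le0}/V_{\gamma<0}$. So $A_+$ is spanned by the monomials of the relations.

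The graded algebra $A$ is finite over $\mathbb C[V]^G$, so the radical of $\mathbb C[V]^G_+A$ is $A_+$. Therefore, as sets,
$$p^{-1}(N)=G\times^B\Sigma_\gamma,\qquad\text{where }\ \Sigma_\gamma=\operatorname{Spec}\ \mathbb C[V_{\le0}]/(A_+).$$
The monomial basis of $\mathbb C[\Sigma_\gamma]$ is indexed by $\mathcal F_\gamma$. By (H2), $\Sigma_\gamma$ is a reduced union of coordinate subspaces.

*Step 3: $p^{-1}(v)$ is $0$-acyclic for $v\in N$.* The differential $L_1\to L_0$ vanishes at $v$, so $R\otimes_{\mathbb C[V]}\mathbb C(v)\ne0$. Since $A$ generates $R$ as a $\mathbb C[V]$-module, this ring is a quotient of the local Artinian ring $A/\mathbb C[V]^G_+A$. By Stein factorization, $p^{-1}(v)$ is nonempty and connected.

For $i>0$, the surjection
$$(R^ip_*\mathbb C)_v=H^i(p^{-1}(v),\mathbb C)\longrightarrow\operatorname{Gr}^0_FH^i(p^{-1}(v),\mathbb C)$$
factors through $(R^ip_*\mathcal O^{\rm an})_v$. This stalk is zero by Step 1 and GAGA, which proves Step 3.

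Lemma 2.1 now gives $\underline\Omega^0_N\cong Rp_*\mathcal O_{G\times^B\Sigma_\gamma}$. Taking Euler characters as in §3 yields $\mathcal M=\mathcal M_\gamma$.

*The cases of Krylov and Wang.* For the adjoint representation, (H1) is the classical fact that the regular weights of the module of highest weight $\rho$ lie in $W\rho$. For their other families, (H1) is what is checked in the proofs of [KW, Propositions 3.1 and 3.2, and Lemma 4.4].

In all four families, each element of $S_0$ is zero or a difference of two vectors from a fixed basis. Relations are then circulations on a directed graph. Minimal circulations are directed cycles, so (H2) holds. ∎

**Remark.** Krylov and Wang give a cofree Hesselink-type representation violating (KW) [KW, §5.3.1]. Its null cone is not reduced, and so not Du Bois. Indeed, the $4\times3$ matrices of rank at most $2$ form a component, and the basic invariant of degree $6$ vanishes to second order along it.

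## 5. Proof of Theorem C

### 5.1 Part (1)

Let $x^k$ be the matrix of the $k$-th arrow. By [LP], the invariants are generated by the traces $f_i$ of the $i$-th exterior powers of the product around the cycle, for $1\le i\le n$. The Cauchy–Binet formula gives
$$f_i=\sum_{|I_1|=\dots=|I_l|=i}\ \prod_k\det(x^k)_{I_{k+1},I_k}.$$
We use the familiar antidiagonal degeneration of minors: give $x^k_{ab}$ the weight $ab$. By the rearrangement inequality, the unique term of lowest weight in $f_i$ is
$$\pm\prod_k\ \prod_{a+b=i+1}x^k_{ab}.$$
These monomials are squarefree and pairwise coprime. By Lemma 2.2, $N$ is a Du Bois complete intersection, and Theorem A gives (U).

### 5.2 Part (2)

Here $S_+=\{e_i^{k+1}-e_j^k:i<j\}$. The minimal relations are the $n$ disjoint cycles $\{e_i^{k+1}-e_i^k\}_{k}$, one for each $i\le n$. This gives (H2) and the stated generating function.

To check (H1), we may replace $\rho$ by $\rho'=-\sum_{k,j}(j-1)e_j^k$, since the difference is $W$-invariant. At most $j-1$ elements of $S_+$ contain $-e^k_j$. So all coordinates of $y=\rho'-\sum_{\alpha\in I}\alpha$ are nonpositive integers.

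If $y$ is regular, the coordinates in its $k$-th block are distinct, so their sum is at most $-\binom{d_k}2$. But the sum of all coordinates of $y$ equals that of $\rho'$, namely $-\sum_k\binom{d_k}2$. So equality holds in every block, and $y\in W\rho'$. Theorem B and part (1) finish the proof.

### 5.3 Part (3) when all $d_k$ have the same parity

From now on $\gamma=\rho^\vee$. Put $r_k=(d_k-1)/2$. Relabel the weights at vertex $k$ as $\varepsilon_a^k$, with $a\in\Gamma_k=\{-r_k,-r_k+1,\dots,r_k\}$, so that
$$\rho=\sum_{k,a} a\,\varepsilon^k_a,\qquad S_+=\{\varepsilon_b^{k+1}-\varepsilon_a^k:b>a\}.$$

Conditions (i) and (ii) hold trivially, and (H2) holds by the circulation argument of §4. It suffices to prove (H1). Indeed, (H1) makes $V$ Hesselink-type, and it gives (KW) by Theorem B and part (1). We extend the coordinate estimates of [KW, §3].

Suppose that $y=\rho-\sum_{\alpha\in I}\alpha$ is regular. Counting the elements of $S_+$ that involve $\varepsilon^k_a$ gives
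$$\min(a,-r_{k-1})\le y_a^k\le\max(a,r_{k+1}).$$
Let $r=\max r_k$. Every block of $y$ with $r_k=r$ is therefore a permutation of $\Gamma_k$. If all $r_k$ are equal, we are done.

Otherwise, we claim that no element of $I$ involves any $\varepsilon^k_r$. We use descending induction on $k$, starting from a vertex with $r_k<r$, where the claim is vacuous. Suppose the claim holds at $k+1$ and that $r_k=r$. Then $y_a^k\le r-1$ for all $a<r$, so $y^k_r=r$. Since $\varepsilon_r^k$ occurs in elements of $S_+$ only with a plus sign, it occurs in no element of $I$. This proves the claim.

Symmetrically, no element of $I$ involves any $\varepsilon^k_{-r}$. Deleting these extreme coordinates lowers the maximal $d_k$ by $2$. Induction on $r$ now gives $y\in W\rho$.

### 5.4 Part (3) when both parities occur

Now $S_0$ has no element along an arrow where the parity changes. So there are no relations, and $V_{\le0}\subset N$. With the notation of §4,
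$$\mathcal M_{\rho^\vee}=\sum_i(-1)^i\operatorname{ch}_{\mathbf q}H^i(\widetilde V,\mathcal O)=X_V\cdot\operatorname{ch}_{\mathbf q}\mathbb C[V].\tag{5.1}$$

For $v\in V$ and $i\le j$, write $v_{ij}:\mathbb C^{d_i}\to\mathbb C^{d_j}$ for the composite of $j-i$ consecutive arrows. We use these standard facts about nilpotent representations of a cyclic quiver ([Lu, §11]; see also [Ma]):

- Each is a direct sum of uniserial representations, called strings.
- $v\in\overline{Gu}$ if and only if $\operatorname{rk}v_{ij}\le\operatorname{rk}u_{ij}$ for all $i\le j$.
- Orbit closures are isomorphic to open subsets of affine Schubert varieties, and so have rational singularities.

We prove a cycle of five implications.

**(KW) implies Hesselink-type.** By §5.1, the $f_i$ form a regular sequence. So (KW) and (5.1) give $X_V=\prod_{i=1}^n\bigl(1-(q_1\cdots q_l)^i\bigr)$.

**Hesselink-type implies $GV_{\le0}=N$.** Suppose that $v\in N\setminus GV_{\le0}$. Then the fibre at $v$ of the complex (4.1) is exact. Grading each string of $v$ gives a cocharacter $\mu$ of $G$ with $\mu(s)v=sv$.

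The element $(\mu(s),s^{-1})\in G\times\mathbb C^\times$ fixes $v$, so its alternating trace on this exact complex is zero. That trace is $X_V$ evaluated at $\mu(s)$, with all $q_k=s$. If $V$ is Hesselink-type, it is a polynomial in $s$ with constant term $1$. This is a contradiction.

**$GV_{\le0}=N$ implies (i) and (ii).** Put $\sigma(i,j)=(d_i+d_j-c(i,j))/2$. For $v\in V_{\le0}$, the map $v_{ij}$ lowers the label $a$ by at least $c(i,j)/2$. Its image therefore involves only labels between $-r_j$ and $r_i-c(i,j)/2$. Hence, on $GV_{\le0}$,
$$\operatorname{rk}v_{ij}\le\max(\sigma(i,j),0).$$

If $j-i<l$, then $N$ contains a point with $\operatorname{rk}v_{ij}=\min_{i\le k\le j}d_k$, since an unused arrow can be set to zero. This gives (i). If $d_i=n$, then $N$ contains a point with $\operatorname{rk}v_{i,i+l}=n-1$. This gives (ii).

**(i) and (ii) imply $N=\overline{Gu}$ for some $u\in V_{\le0}$.** If the minimum $n$ were attained at two vertices, (i) would forbid parity changes on both arcs between them. So it is attained at a single vertex, which we number $0$.

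Let $u\in V_{\le0}$ send the basis vector with label $a$ at vertex $k$ to the one with label $a-c(k,k+1)/2$ at vertex $k+1$, or to zero if there is no such label. Then
$$\operatorname{rk}u_{ij}=\Bigl|\bigcap_{k=i}^j\bigl(\Gamma_k+\tfrac12c(i,k)\bigr)\Bigr|=\min_{i\le k\le k'\le j}\max(\sigma(k,k'),0).\tag{5.2}$$
The second equality holds because the centres of these intervals weakly increase with $k$.

Suppose that $[i,j]$ contains exactly $m$ multiples of $l$. Define
$$b(i,j)=\begin{cases}\min_{i\le k\le j}d_k,&m=0,\\ \max(n-m+1,0),&m\ge1.\end{cases}$$
Every $v\in N$ has $\operatorname{rk}v_{ij}\le b(i,j)$. Indeed, for $m\ge1$ the map $v_{ij}$ factors through the $(m-1)$-st power of a nilpotent $n\times n$ matrix.

We claim that $\max(\sigma(i,j),0)\ge b(i,j)$. For $m=0$ this is (i). For $m\ge1$, applying (i) to the first and last pieces of the path gives
$$c(i,j)\le(d_i-n)+(m-1)c(0,l)+(d_j-n).$$
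So $\sigma(i,j)\ge n-(m-1)c(0,l)/2$, and (ii) gives the claim.

Since $b$ weakly decreases as the interval grows, (5.2) gives $\operatorname{rk}u_{ij}\ge b(i,j)$. Hence $N=\overline{Gu}$.

**$N=\overline{Gu}$ with $u\in V_{\le0}$ implies (KW).** The scheme $N$ is reduced by part (1), so it has rational singularities. The map $p:\widetilde V\to N$ is surjective.

Let $Y=p^{-1}(u)$. The space $G\times^{G_u}Y$ is open in $\widetilde V$, and $G_u=\operatorname{Aut}(u)$ is connected. So $Y$ is smooth, projective and connected.

The points of $Y$ are filtrations of $u$ by subrepresentations with prescribed dimension vectors. Consider the torus that scales the strings of $u$. A subrepresentation fixed by it is a sum of subrepresentations of the strings, so the torus has finitely many fixed points on $Y$. By the Białynicki-Birula decomposition, $Y$ is rational. Hence $H^i(Y,\mathcal O)=0$ for $i>0$.

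We now use Kollár's theorem [Ko, Theorem 7.1]. It concerns a surjection from a smooth projective variety onto a projective variety with rational singularities. If the general fibre is connected and has $H^{>0}(\mathcal O)=0$, then the derived direct image of $\mathcal O$ is $\mathcal O$.

Apply this to the map from $G\times^B\mathbb P(V_{\le0}\oplus\mathbb C)$ onto the projective closure of the cone $N$. It gives $Rp_*\mathcal O_{\widetilde V}=\mathcal O_N$. By (5.1), (KW) holds. ∎

## 6. Proof of Theorem D

### 6.1 Part (1)

By Vinberg [Vi], $V$ is cofree and $N$ is a complete intersection consisting of finitely many nilpotent orbits. By A(3), we must show that the inequalities hold exactly when $N$ is Du Bois.

Consider the graded Slodowy slice $\mathcal S_e=e+\mathfrak g_1^f$. The action $s\cdot x=s^2s^{-\operatorname{ad}h}x$ contracts it to $e$. Its weights on $\mathfrak g_1^f$ are positive and have sum $2\kappa(e)$. The basic invariants have weights $2\delta_i$.

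Since $\mathfrak g_1=[\mathfrak g_0,e]\oplus\mathfrak g_1^f$, the contraction shows that $G\times\mathcal S_e\to V$ is smooth and that $\mathcal S_e\cap Ge=\{e\}$. So $N_e=N\cap\mathcal S_e$ is a positively graded complete intersection, and it is Du Bois at a point exactly when $N$ is. Its only nonzero local cohomology module at $e$ has top degree
$$a(e)=2\Bigl(\sum_i\delta_i-\kappa(e)\Bigr).$$
If $N$ is Du Bois, then (D4) gives $a(e)\le0$ for all $e$.

If $N$ is not Du Bois, choose an orbit $Ge$ of maximal dimension in its non-Du Bois locus. Every point of $N_e\setminus\{e\}$ lies in an orbit of larger dimension. So $N_e$ is Du Bois away from $e$, but not at $e$.

- If $\dim N_e>0$, then $N_e$ is generically reduced and Cohen–Macaulay, hence reduced. Now (D4) gives $a(e)>0$.
- If $\dim N_e=0$, then $N_e$ is a nonreduced point, and again $a(e)>0$.

This proves (1).

### 6.2 Part (2)

*Symplectic pairs.* Here $V$ is the space of $2a\times2b$ matrices $x$. Choose bases in which the hyperbolic pairs are $\{2j-1,2j\}$. For $i\le\min(a,b)$, consider the invariant
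$$f_i=\sum_{I,J}\det x_{I,J},$$
where $I$ and $J$ range over unions of $i$ hyperbolic pairs.

With the weights of §5.1, the lowest term of $f_i$ is the antidiagonal of the leading $2i\times2i$ submatrix. So the $f_i$ are algebraically independent. Their degrees $2,4,\dots,2\min(a,b)$ are those of the basic invariants, so they generate. Lemma 2.2 and A(2) now apply.

*Hermitian pairs.* Write $V=\mathfrak p^+\oplus\mathfrak p^-$, with coordinates $x$ and $y$, and let $r$ be the rank. We use the following structure theory, due to Schmid and Upmeier; see [FK].

- The ring $\mathbb C[\mathfrak p^+]$ is multiplicity free. Its highest weight vectors are the monomials in algebraically independent polynomials $D_1,\dots,D_r$ of degrees $1,\dots,r$.
- The polynomial $D_i$ is the determinant of a Jordan algebra with Peirce decomposition $\bigoplus_{1\le a\le b\le i}J_{ab}$, pulled back by the projection from $\mathfrak p^+$.
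- We have $\dim J_{aa}=1$. For $a<b$ we have $\dim J_{ab}\ge2$, except for the pair $(\mathfrak{sp}_{2r},\mathfrak{gl}_r)$.

Let $f_i$ be the invariant obtained by pairing the module generated by $D_i$ with its dual in $\mathbb C[\mathfrak p^-]$. For a suitable regular coweight acting on $x$ alone, the lowest part of $f_i$ is $D_i(x)D_i^*(y)$, where $D_i^*$ is the corresponding determinant on $\mathfrak p^-$. So the $f_i$ are algebraically independent. By Schur's lemma the invariant ring has Hilbert series $\prod_i(1-q^{2i})^{-1}$, so the $f_i$ generate it.

Next give the coordinates on $J_{ab}$ the weight $ab$, and do the same on $\mathfrak p^-$. In a monomial of $D_i$, each index $1,\dots,i$ occurs exactly twice, where $J_{aa}$ counts $a$ twice. The weight of the monomial is therefore $\sum_a a\,\tau(a)$ for some permutation $\tau$.

By the rearrangement inequality, the lowest part of $D_i$ is its restriction to $\bigoplus_{a+b=i+1}J_{ab}$. This restriction is a product of nondegenerate quadratic forms on the $J_{ab}$ with $a<b$, times the coordinate on $J_{aa}$ if $i=2a-1$.

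A nondegenerate quadratic form in at least two variables degenerates to $z_1z_2$ in suitable coordinates. Different values of $i$ involve different variables. Three applications of Lemma 2.2 show that $N$ is Du Bois.

*Split pairs.* Here $\sum\delta_i$ is the rank plus the number of positive roots of the ambient Lie algebra, which equals $\dim V$. Use the decomposition $V=[\mathfrak g_0,e]\oplus\mathfrak g_1^f$ and the fact that $h$ has trace zero on $V$ and on $\mathfrak g_0$. This gives
$$\kappa(e)=\dim V-\tfrac12\operatorname{tr}(\operatorname{ad}h\mid\mathfrak g_0^e).$$
The eigenvalues of $h$ on $\mathfrak g_0^e$ are nonnegative, and the zero eigenspace is the reductive centralizer of the triple. So the inequality in (1) fails whenever $G_e$ is not reductive.

In rank at least $2$, the algebra $\mathfrak g_0$ is nonabelian and acts faithfully on $V$. So $V$ has an irreducible summand of dimension greater than $1$. A highest weight vector $e$ of this summand is nilpotent. Its stabilizer contains the unipotent radical of a proper parabolic subgroup as a normal subgroup, and so is not reductive. Hence (U) fails.

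### 6.3 Part (3)

By the first fundamental theorem of invariant theory, these null cones are defined by the entries of $YZ$ and of $Y^{\mathsf T}\Omega Y$, respectively. Here $Y$ and $Z$ are generic matrices and $\Omega$ is the symplectic form. Pandey, Tarasova and Walther [PTW] prove that both quotient rings are $F$-pure in positive characteristic, for all matrix sizes. By (D1) the null cones are Du Bois, and A(2) gives (U). ∎
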